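# Planar Induced Subgraphs of $K_{1,4}$-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossmanith asked whether every graph with $n$ vertices and $m$ edges has an induced planar subgraph on $n-m/6$ vertices. We prove this for all graphs with no induced $K_{1,4}$. The subgraph has treewidth at most three and can be found in linear time, and the constant 6 is best possible for these graphs. We also determine, for every $d$, the coefficient of fragmentability of the quasi-line graphs of maximum degree $d$. For arbitrary graphs, Rossmanith's question remains open.

## 1 Introduction

One way to draw a nonplanar graph, or to compute with it, is to set aside a few vertices so that the rest is planar. Minimizing the number of these vertices is NP-hard, so it is natural to ask how many can be needed for a graph of a given size.

Rossmanith [4] asked whether $m/6$ deletions always suffice for a graph with $m$ edges. Borradaile, Eppstein and Zhu [5] proved that $23m/120\approx m/5.22$ deletions suffice. They also showed that cubic graphs of large girth need $m/6-o(m)$ deletions, even if planarity is relaxed to the exclusion of any fixed minor. Line graphs give further examples of this kind, with degrees four, five and six [14].

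None of these examples has a vertex with four pairwise nonadjacent neighbors. We answer the question for all graphs with this property, the *$K_{1,4}$-free* graphs. They include the subcubic graphs, the claw-free graphs, and the line graphs of hypergraphs of rank three.

### 1.1 New results

**Theorem 1.** *Every $K_{1,4}$-free graph with $n$ vertices and $m$ edges has an induced planar subgraph of treewidth at most 3 on at least $n-m/6$ vertices.*

Such a subgraph can be found in linear time. The theorem is sharp up to degree six. For higher degrees we obtain a sharp bound in a smaller class. A graph is *quasi-line* if the neighborhood of each vertex is a union of two cliques. Put
$$\lambda(d)=\frac1{\lfloor d/2\rfloor+1}+\frac1{\lceil d/2\rceil+1}.$$
This function is decreasing, and $\lambda(d)=1-d/12$ for $d=4,5,6$.

**Theorem 2.** *Let $G$ have $c$ components, and suppose that $G$ is quasi-line, or is claw-free with maximum degree at most 10. Then $G$ has an induced chordal subgraph on at least $\sum_v\lambda(\deg v)-c$ vertices.*

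The *coefficient of fragmentability* of a class [8] is the infimum of the numbers $\gamma$ with the following property: for some $C$, each $n$-vertex graph in the class can be broken into components of at most $C$ vertices by deleting at most $\gamma n$ vertices.

**Theorem 3.** *The coefficient of fragmentability is exactly $1-\lambda(d)$ for each of the following classes of graphs of maximum degree at most $d$:*

- *the quasi-line graphs, for every $d\ge2$;*
- *the claw-free graphs, for $2\le d\le10$;*
- *the $K_{1,4}$-free graphs, for $4\le d\le 6$.*

These results do not settle Rossmanith's question in general. The proof of Theorem 1 uses its hypothesis only to ensure that, throughout a sequence of reductions, every vertex of degree four lies in a triangle. It says nothing about triangle-free 4-regular graphs.

### 1.2 Related work

Edwards and Farr [8, 9, 10] bounded the cost of planarization in terms of maximum and average degree. Their work shows that the coefficient of fragmentability of the subcubic graphs is $1/4$. For maximum degree $d\ge4$, Haxell, Pikhurko and Thomason [14] proved the lower bound $1-\lambda(d)$, so only the upper bounds in Theorem 3 are new. Cheng, McDermid and Suzuki [7] found induced planar subgraphs on $5n/6=\lambda(3)n$ vertices in claw-free subcubic graphs. Table 1 places our bounds beside earlier ones.

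| Vertices kept | Input graph | Subgraph | Source |
|---|---|---|---|
| $n-m/4$ | triangle-free | forest | [1] |
| $3n/(d+1)$ | maximum degree $d\ge2$ | planar | [8] |
| $5n/6$ | claw-free, subcubic | planar | [7] |
| $n-23m/120$ | arbitrary | planar, treewidth $\le3$ | [5] |
| $n-m/6$ | $K_{1,4}$-free | planar, treewidth $\le3$ | Theorem 1 |
| $\sum_v\lambda(\deg v)-c$ | quasi-line | chordal | Theorem 2 |

*Table 1: Guaranteed sizes of induced subgraphs.*

The proof of Theorem 1 follows the reduction method of [5], including its device of a single debt that is incurred on leaving a regular graph. We add the star–triangle reduction, familiar from the recognition of partial 3-trees [3], together with an invariant that makes it safe for planarity. An averaging argument then finds a profitable deletion. The proof of Theorem 2 refines the random-ordering proof of the Caro–Wei bound [6, 16].

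## 2 Preliminaries

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and also for the subgraph they induce. A graph is *claw-free* if no vertex has three pairwise nonadjacent neighbors. It is *chordal* if it has no induced cycle of length at least four. Gluing two planar graphs along a vertex or an edge gives a planar graph.

For a graph $H$, form $H^*$ by adding, for each triangle of $H$, a new vertex adjacent to its three corners. We call this vertex the *cap* of the triangle. We say that $H$ is *flat* if $H^*$ is planar and $H$ has treewidth at most 3. Flat graphs are planar, $K_4$ is flat, and gluing flat graphs along at most one vertex preserves flatness.

Let $\operatorname{del}(G)$ be the least number of vertices whose deletion leaves a flat graph. The *slack* of $G$ is
$$\sigma(G)=|E(G)|-6\operatorname{del}(G).$$
For every vertex $v$ we have
$$\sigma(G)\ge\sigma(G-v)+\deg v-6.\tag{1}$$

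A vertex $w$ is *eliminable* if it has degree at most two, or if it has degree three and $N(w)$ is not a triangle. To *eliminate* $w$, remove it and add the edges needed to make $N(w)$ a clique. The *gain* of the elimination is the resulting decrease in the number of edges. If $N(w)$ has $e$ edges, the gain is $0$, $1$, $1+e$ or $e$ according as $w$ has degree $0$, $1$, $2$ or $3$.

**Observation 1.** *An elimination with positive gain changes each remaining degree by at most one, and increases at most one degree.*

Indeed, such an elimination increases a degree only when $N(w)$ consists of an edge and an isolated vertex. In that case the degree of the isolated vertex rises by one, and no other degree changes.

**Lemma 1.** *Let $G'$ be obtained from $G$ by eliminating an eliminable vertex $w$, with gain $g$. Then*
$$\sigma(G)\ge\sigma(G')+g.\tag{2}$$
*If $G$ is $K_{1,4}$-free, then so is $G'$.*

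*Proof.* Suppose that $H'=G'-D$ is flat. For (2), it suffices to show that $H=G-D$ is flat. The set $K=N(w)\setminus D$ is a clique of at most three vertices in $H'$. The graph $H$ is a subgraph of the one obtained from $H'$ by joining $w$ to $K$, so its treewidth is at most 3.

Each triangle of $H$ that avoids $w$ is a triangle of $H'$. If $|K|\le2$, then $w$ lies in at most one triangle of $H$. Hence $H^*$ is a subgraph of the graph obtained by gluing a clique of at most four vertices to $(H')^*$ along $K$, and it is planar.

If $|K|=3$, then $K$ is a triangle of $H'$ but not of $H$. Take a plane drawing of $(H')^*$ and let the cap of $K$ play the role of $w$. There are three angles at $w$, one for each pair $a,b\in K$. Whenever $wab$ is a triangle of $H$, put its cap in the corresponding angle and draw the three new edges alongside the path $awb$. The resulting plane graph contains $H^*$.

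For the last assertion, let $I$ be an independent set of neighbors of a vertex $x$ in $G'$. Then $I$ is independent in $G$. Suppose that some $y\in I$ is not adjacent to $x$ in $G$. Then $x,y\in N(w)$, and no other member of $I$ lies in $N(w)$. Replacing $y$ by $w$ gives an independent set of $|I|$ neighbors of $x$ in $G$. ∎

## 3 Large induced planar subgraphs

In this section we prove Theorem 1. Call a vertex *light* if its degree is between one and four. We prove the following stronger statement, in which the extra unit repays the loss from deleting a vertex of a 5-regular graph.

**Lemma 2.** *Every $K_{1,4}$-free graph $G$ has $\sigma(G)\ge0$. If $G$ has a light vertex, then $\sigma(G)\ge1$.*

*Proof.* We use induction on the number $n$ of vertices, the case $n=0$ being trivial. By Lemma 1, deletions and eliminations lead to graphs covered by the induction hypothesis. We compare slacks using (1) and (2). In particular, $\sigma(G)\ge1$ whenever one deletion and some eliminations reduce the number of edges by at least six and leave a light vertex.

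We first deal with the degree-three vertices that are not eliminable.

**Claim.** *Let $H$ be a $K_{1,4}$-free graph with at most $n$ vertices and maximum degree at most six. If $H$ has a vertex $w$ whose neighborhood is a triangle, then $\sigma(H)\ge2$.*

Let the neighbors of $w$ be $v,a,b$, with $\deg v\ge\deg a\ge\deg b\ge 3$. At least one of the following applies.

- If $\deg a=3$, then the clique $wvab$ meets the rest of $H$ only at $v$. Removing $w,a,b$ removes six edges, and these three vertices can be restored to any flat induced subgraph of the remainder. Thus $\sigma(H)\ge6$.
- If $\deg v\ge5$, delete $v$ and eliminate $w$, with gain two. The number of edges falls by at least seven. The vertex $a$ has lost two neighbors and is still adjacent to $b$, so it is light. Thus $\sigma(H)\ge7-6+1=2$.
- If $\deg v=\deg a=4$, delete $v$ and eliminate $w$. Now $b$ has degree one or two, and we eliminate it too. The number of edges falls by at least $4+2+1=7$. The vertex $a$ keeps its neighbor outside the clique and has degree at most two. Again $\sigma(H)\ge2$.

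This proves the claim. We now treat $G$ by the first of the following cases that applies.

**Case 1: an isolated vertex, or an elimination with positive gain.** Removing an isolated vertex affects neither the slack nor the set of light vertices. An elimination with positive gain gives $\sigma(G)\ge1$ by (2). From now on all degrees are at least three.

**Case 2: a vertex of degree at least six.** Delete it. Every light vertex stays light, so (1) gives both assertions. From now on all degrees are at most five.

**Case 3: a vertex whose neighborhood is a triangle.** Apply the claim. From now on every vertex of degree three has an independent neighborhood.

**Case 4: $G$ is 5-regular.** Delete any vertex. Its neighbors become light, so $\sigma(G)\ge5-6+1=0$. This suffices because $G$ has no light vertex.

In the remaining cases we prove that $\sigma(G)\ge1$.

**Case 5: a profitable vertex of degree five.** Suppose that a vertex $v$ of degree five has a neighbor $w$ that either has degree three, or has degree four and lies in a triangle avoiding $v$. Delete $v$.

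If the neighborhood of $w$ is now a triangle, the claim gives $\sigma(G)\ge5-6+2=1$. Otherwise eliminate $w$, with positive gain. The number of edges has fallen by at least six. The other four neighbors of $v$ have degrees between two and four in $G-v$, so by Observation 1 at least three of them remain light.

From now on, no vertex of degree three has a neighbor of degree five, and the following holds.

> (†) If $w$ has degree four and lies in a triangle that avoids its neighbor $v$, then $\deg v\le4$.

**Case 6: a vertex $w$ of degree three.** Eliminate $w$. The gain is zero and the degree of each neighbor rises by one. It suffices to find a light vertex in the result.

If a neighbor of $w$ had degree three, it is still light. Otherwise let $x$ be a neighbor of $w$, necessarily of degree four. Since $G$ is $K_{1,4}$-free, $N(x)$ contains an edge $ab$. The vertices $w$ and $x$ have no common neighbor, so $N(x)=\{w,a,b,c\}$ for a vertex $c$ not adjacent to $w$. By (†), $c$ is light, and the elimination does not change its degree.

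From now on all degrees are four or five, and some vertex has degree four.

**Case 7: a vertex $w$ of degree four with an induced three-vertex path in $N(w)$.** Delete the neighbor $v$ of $w$ that is not on the path, and eliminate $w$, with gain two. The number of edges falls by at least six. The other three neighbors of $v$ have degree three or four in $G-v$, so by Observation 1 a light vertex remains.

**Case 8: a vertex of degree four whose neighborhood is a clique.** By (†), all its neighbors have degree four, so it lies in a component $K_5$. This component has ten edges and needs one deletion. Hence $\sigma(G)\ge4$.

**Case 9: none of the above.** The neighborhood of each vertex of degree four is now a disjoint union of cliques. It is neither complete nor edgeless, so the sizes of these cliques are $(2,1,1)$, $(3,1)$ or $(2,2)$.

Say that a vertex $w$ of degree four *supports* its neighbor $v$ if $N(w)-v$ has exactly one edge. The isolated vertex of $N(w)-v$ is then the *tail* of $w$ with respect to $v$. By (†), both $v$ and the tail have degree four. Each vertex of degree four sends a charge to the vertices it supports, as follows.

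| Cliques in $N(w)$ | Vertices supported | Tail adjacent to the supported vertex? | Charge to each |
|---|---|---|---|
| $(2,1,1)$ | 2 | no | $1$ |
| $(3,1)$ | 3 | no | $1$ |
| $(2,2)$ | 4 | yes | $1/2$ |

Every vertex of degree four sends at least two units, and only vertices of degree four receive charge. So some vertex $v$ of degree four receives at least two units.

This vertex has distinct supporters $w_1,w_2$ such that $w_2$ is not the tail of $w_1$. That is clear if $v$ has three or more supporters. If it has exactly two, then each sends a full unit, so their tails are not neighbors of $v$. Let $y_1,y_2$ be the other two neighbors of $v$.

Delete $v$ and eliminate $w_1$, and call the result $H$. It has five fewer edges than $G$. The elimination changes only the degree of the tail of $w_1$, which had degree four in $G$. Consequently $H$ has maximum degree at most five, each of $y_1,y_2$ has degree three or four in $H$, and $w_2$ has degree three in $H$.

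Moreover, $w_2$ lies in a triangle of $H$. If $w_2$ was adjacent to $w_1$, the elimination has put it in one. Otherwise its triangle in $G-v$ survives.

If the neighborhood of $w_2$ in $H$ is a triangle, the claim gives $\sigma(G)\ge5-6+2=1$. Otherwise eliminate $w_2$, with positive gain. The number of edges has now fallen by at least six, and by Observation 1 at least one of $y_1,y_2$ remains light. This completes the induction. ∎

Lemma 2 gives $\operatorname{del}(G)\le m/6$, which proves Theorem 1.

To obtain an algorithm, first delete vertices of degree at least six until none is left, and then carry out the cases in order. All degrees stay bounded by a constant. Case 4 can be detected by counting the light vertices. Every other reduction, including the choice of $v,w_1,w_2$ in Case 9, can be recognized within a ball of constant radius. Lists of the available reductions can therefore be maintained in constant time per step, and the total time is linear. By the proofs of Lemmas 1 and 2, discarding only the vertices counted as deletions leaves a flat induced subgraph of the input.

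## 4 Large induced chordal subgraphs

In this section we prove Theorem 2. Let $G$ be a claw-free graph with $c$ components, and fix an ordering of its vertices. Write $B(v)$ for the set of neighbors that precede $v$. We call $v$

- a *source* if $B(v)$ is empty;
- *simple* if $B(v)$ is a nonempty clique;
- a *link* if $B(v)$ meets more than one component of the subgraph induced by all vertices preceding $v$.

These three types are mutually exclusive.

**Lemma 3.** *If there are $s$ sources and $t$ simple vertices, then $G$ has an induced chordal subgraph on $2s+t-c$ vertices.*

*Proof.* Let $v$ be a link. As $G$ is claw-free, $B(v)$ meets exactly two of the earlier components, and it meets each in a clique. Now insert the vertices in order. The number of components rises by one at a source, falls by one at a link, and otherwise stays the same. So there are $s-c$ links.

Keep the sources, the simple vertices and the links. The last vertex of an induced cycle of length at least four has two nonadjacent earlier neighbors in the same earlier component. Such a vertex has none of the three types, so the kept vertices induce a chordal graph. ∎

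Choose the ordering uniformly at random. Let $X_v$ be 2 if $v$ is a source, 1 if it is simple, and 0 otherwise. By Lemma 3, it is enough to prove that $\mathbb E X_v\ge\lambda(d)$ for each vertex $v$, where $d=\deg v$.

**Two cliques.** Suppose that $N(v)$ can be partitioned into cliques $P$ and $Q$, possibly empty. Then $X_v$ is at least the number of the sets $P,Q$ that are disjoint from $B(v)$. Since $|P|+|Q|=d$, convexity gives
$$\mathbb E X_v\ge\frac1{|P|+1}+\frac1{|Q|+1}\ge\lambda(d).$$
This proves the theorem for quasi-line graphs.

**Other neighborhoods.** Otherwise the complement of $N(v)$ is triangle-free and not bipartite, and $5\le d\le10$. Let $q_j$ be the number of $j$-vertex cliques in $N(v)$. The size of $B(v)$ is uniform on $\{0,\dots,d\}$, and given its size, $B(v)$ is a uniformly random subset of $N(v)$. Therefore
$$(d+1)\,\mathbb E X_v\ge3+\frac{q_2}{\binom d2}+\frac{q_3}{\binom d3}.$$

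Put $r=\lfloor(d-1)^2/4\rfloor$. A nonbipartite triangle-free graph on $d$ vertices has at most $r+1$ edges [11], so $q_2\ge\binom d2-r-1$. By Goodman's bound [13], a graph on $d$ vertices and its complement together contain at least $\binom d3-dr/2$ triangles, so $q_3\ge\binom d3-dr/2$. We obtain the following values.

| $d$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $q_2\ge$ | 5 | 8 | 11 | 15 | 19 | 24 |
| $q_3\ge$ | 0 | 2 | 4 | 8 | 12 | 20 |
| $q_2/\binom d2+q_3/\binom d3\ge$ | $1/2$ | $19/30$ | $67/105$ | $19/28$ | $169/252$ | $7/10$ |
| $(d+1)\lambda(d)-3$ | $1/2$ | $1/2$ | $3/5$ | $3/5$ | $2/3$ | $2/3$ |

In each column the next-to-last entry is at least the last one. This proves Theorem 2.

## 5 The bounds cannot be improved

In this section we show that Theorems 1 and 2 are sharp, and we prove Theorem 3. The lower bound on fragmentability is that of Haxell, Pikhurko and Thomason [14]; we include a proof for completeness. We need the following standard consequence of the separator theorem of Alon, Seymour and Thomas [2], applied recursively as in [15].

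**Lemma 4** ([2, 15]). *For every $h$ and $\varepsilon>0$ there is a $C$ such that every $K_h$-minor-free graph on $n$ vertices can be broken into components of at most $C$ vertices by deleting at most $\varepsilon n$ vertices.*

Let $d\ge2$. Let $R$ be a connected bipartite graph with $n$ edges, whose degrees are $\lfloor d/2\rfloor+1$ on one side and $\lceil d/2\rceil+1$ on the other. Such graphs exist with arbitrarily large girth [12]. The graph $R$ has $\lambda(d)n$ vertices. Its line graph $G$ is a $d$-regular quasi-line graph on $n$ vertices.

Each cycle of $R$ gives an induced cycle of the same length in $G$. An induced chordal subgraph of $G$ therefore corresponds to a forest in $R$, and has at most $\lambda(d)n-1$ vertices. So Theorem 2 is attained with equality for every $d\ge2$.

Likewise, if the girth of $R$ exceeds $C$, then an induced subgraph of $G$ whose components have at most $C$ vertices corresponds to a forest, and has fewer than $\lambda(d)n$ vertices. By Lemma 4, for fixed $h$ and girth tending to infinity, every $K_h$-minor-free induced subgraph of $G$ has at most $(\lambda(d)+o(1))n$ vertices. For $d=4,5,6$ this is $n-m/6+o(m)$. Together with the cubic examples of [5], this shows that Theorem 1 is asymptotically sharp for regular graphs of each degree from three to six.

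**Proof of Theorem 3.** The line graphs above belong to all three classes, so each coefficient is at least $1-\lambda(d)$.

For the upper bound, fix $\varepsilon>0$ and treat each component separately. Leave the components with at most $1/\varepsilon$ vertices alone. In a component with $n>1/\varepsilon$ vertices, apply Theorem 2 for the first two classes and Theorem 1 for the third. This gives an induced subgraph on at least $\lambda(d)n-1\ge(\lambda(d)-\varepsilon)n$ vertices.

That subgraph is either planar, or chordal with maximum degree at most $d$ and hence of treewidth at most $d$. In either case it excludes a fixed complete minor. By Lemma 4, at most $\varepsilon n$ further deletions leave components of bounded size. We have deleted at most a fraction $1-\lambda(d)+2\varepsilon$ of the vertices, and $\varepsilon$ was arbitrary. ∎
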